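\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{defin}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\HH{\mathcal H}
\def\LL{\mathcal L}
\def\ii{{\bf i}}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\Dom{\operatorname{Dom}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Rays, vector moments and the asymptotic expansions of Pick functions of several variables
\footnote{MSC 32A40, 32A70, 44A60}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
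Agler and McCarthy used Hankel vector moment sequences to describe the Pick
functions of two variables that have a real non-tangential expansion at
infinity. We characterize such functions in any number of variables, both by
their boundary measures and by their behavior on finitely many rays. In two
variables we find the least number of rays. The vector moment description
extends to the Agler class in every dimension, but in three or more variables
there are Pick functions whose expansions come from no vector moment sequence.
\end{abstract}

\section{Introduction}

Let $\Pi$ be the open upper half-plane. By a Pick function of $d$ variables we
mean a holomorphic function on $\Pi^d$ with non-negative imaginary part. In this
paper we determine, for every $d$, which Pick functions have a real asymptotic
expansion of a given odd order at infinity.

We write $\R_+=(0,\infty)$, $\|z\|=\max_j|z_j|$, $\ii=(i,\dots,i)$ and
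$1/z=(1/z_1,\dots,1/z_d)$. The unit multi-indices are $e_1,\dots,e_d$, and $I_N$
is the set of multi-indices $n$ with $1\le|n|\le N$. A \emph{form} is a
homogeneous polynomial. Throughout, $N$ is a positive integer and
\[
k=2N-1 .
\]
A Pick function $h$ belongs to $\LL^N$ if there are real numbers $\rho_n$, its
\emph{residues}, such that
\be\label{exp}
h(z)=\sum_{n\in I_k}\frac{\rho_n}{z^n}+o(\|z\|^{-k})
\ee
non-tangentially, that is, as $\|z\|\to\infty$ in each region
$\|z\|\le c\min_j\Im z_j$. We collect the residues into the forms
\[
r_l(x)=-\sum_{|n|=l}\rho_nx^n .
\]

\subsection{One and two variable results}

For $d=1$ the class $\LL^N$ was described by H.~Hamburger and R.~Nevanlinna; see
\cite[Thm.~3.2.1]{akh65}.

\begin{thm}\label{thmhn}
Let $h$ be a Pick function of one variable and let $\rho_1,\dots,\rho_k$ be real.
Then (\ref{exp}) holds non-tangentially if and only if it holds along $z=is$,
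$s\to+\infty$, and this happens if and only if $h(z)=\int(t-z)^{-1}d\nu(t)$ for a
positive measure $\nu$ with finite moments $\int t^{l-1}d\nu=-\rho_l$,
$1\le l\le k$.
\end{thm}

In several variables the Cauchy transform has an operator analogue. Let
$Y=(Y_1,\dots,Y_d)$ be positive operators on a Hilbert space $\HH$ whose sum is
the identity, and put $z_Y=\sum z_jY_j$. A \emph{type I representation} of $h$
is a formula
\be\label{rep}
h(z)=\langle(A-z_Y)^{-1}\alpha,\alpha\rangle,\qquad z\in\Pi^d,
\ee
with $A$ self-adjoint, possibly unbounded, and $\alpha\in\HH$. We say that a Pick
function is in the \emph{Agler class} (the Loewner class of \cite{aty16}) if
\[
h(z)-\overline{h(w)}=\sum_j(z_j-\bar w_j)K_j(z,w)
\]
for some positive semi-definite kernels $K_j$. This class contains all Pick
functions when $d\le2$ \cite{ag90}, but not when $d\ge3$ \cite{var74}.

\begin{thm}\label{thmaty}
{\rm\cite[Thm.~1.6]{aty16}}
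A function $h$ has a type I representation if and only if it is in the Agler
class and $\liminf_{s\to\infty}s|h(s\ii)|<\infty$.
\end{thm}

For $d=2$ the next definition is due to J.~Agler and J.~E.~McCarthy \cite{am14}.

\begin{defin}\label{defhvms}
Let $Y$ be as above, let $A$ be symmetric, and let $\alpha_n\in\HH$. The triple
$(\{\alpha_n\}_{n\in I_N},Y,A)$ is a Hankel vector moment sequence (HVMS) of size
$N$ if $Y_j\alpha_n=0$ whenever $n_j=0$, and if for $n\in I_{N-1}$
\[
\alpha_n\in\Dom A\qquad\text{and}\qquad A\alpha_n=\sum_jY_j\alpha_{n+e_j}.
\]
\end{defin}

Their main theorem is the following. It comes with a formula for the residues,
which is (\ref{resid}) below.

\begin{thm}\label{thmam}
{\rm\cite{am14}}
Let $d=2$. Then $h\in\LL^N$ if and only if $h$ has a representation (\ref{rep})
for which there is an HVMS $(\{\alpha_n\}_{n\in I_N},Y,A)$ with
$\alpha=\alpha_{e_1}+\alpha_{e_2}$.
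\end{thm}

J.~E.~Pascoe \cite{pas18} refined this, again for $d=2$. He introduced a class
between $\LL^{N-1}$ and $\LL^N$, and gave an inductive test for it that uses all
the rays $isb$, $b\in\R_+^2$. For $d\ge3$ there are first order
Julia--Carath\'eodory theorems \cite{ab98,aely25}, and there are integral and
operator representations of all Pick functions \cite{vla69,ln19,an26}. Behavior
along rays is also studied in the Tauberian theory of Yu.~N.~Drozhzhinov and
B.~I.~Zavialov \cite{dz80,dro83}. We know of no earlier characterization of
$\LL^N$ for $d\ge3$ and general $N$.

\subsection{Results in $d$ variables}

Let $p(w,t)=\Im w/(\pi|t-w|^2)$ be the Poisson kernel of $\Pi$. Every Pick
function $f$ satisfies
\be\label{poisson}
\Im f(w)=\sum_j\kappa_j\Im w_j+\int_{\R^d}\prod_jp(w_j,t_j)\,d\mu(t)
\ee
for unique $\kappa_j\ge0$ and a unique positive measure $\mu$ with
$\int\prod_j(1+t_j^2)^{-1}d\mu<\infty$; see \cite{vla69,ln19} or
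\cite[Thm.~4.1]{ned21}. We call $\mu$ the \emph{boundary measure} of $f$.
Let $\Gamma=\R_+^d\cup(-\R_+^d)$. A \emph{grid} is a set
$B=B_1\times\dots\times B_d$ in which each $B_j$ consists of $2N$ positive
numbers. Our principal result is the following.

\begin{thm}\label{main}
Let $h$ be a Pick function of $d$ variables, let $\mu$ be the boundary measure of
$f(w)=h(-1/w)$, and let $B$ be any grid. The following are equivalent.
\begin{enumerate}
\item[(i)] $h\in\LL^N$.
\item[(ii)] There are real numbers $\rho_n$ such that (\ref{exp}) holds along
each of the finitely many rays $z=isb$, $b\in B$.
\item[(iii)] We have $h(s\ii)\to0$ as $s\to\infty$, and
\begin{gather}
\mu\{t:\|t\|\le\la\}=o(\la^{d+k})\quad\text{as }\la\to0,\label{mass}\\
\int_{\{t\in\Gamma:\,\|t\|<1\}}\|t\|^{-d-k}\,d\mu(t)<\infty.\label{cone}
\end{gather}
\end{enumerate}
If $h$ is in the Agler class, they are also equivalent to
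\begin{enumerate}
\item[(iv)] $h$ has a representation (\ref{rep}), and for some (equivalently,
every) such representation there is an HVMS $(\{\alpha_n\}_{n\in I_N},Y,A)$ with
$\alpha=\sum_j\alpha_{e_j}$.
\end{enumerate}
In that case, with $A\alpha_0$ read as $\alpha$,
\be\label{resid}
\rho_n=-\sum\{\langle\alpha_{m'},A\alpha_m\rangle:\ m+m'=n,\
|m|=\lfloor|n|/2\rfloor\}.
\ee
If $d=2$, the grid in (ii) may be replaced by any $2N+1$ pairwise
non-proportional vectors in $\R_+^2$, but by no set of $2N$ vectors.
\end{thm}

Theorem~\ref{thmam} is the equivalence of (i) and (iv) for $d=2$. As far as we
know, (ii) and (iii) are new in two variables as well. Condition (ii) may be
contrasted with an example in \cite{dro83} of a Pick function that has a limit
along countably many rays but no non-tangential limit.

The restriction to the Agler class in (iv) is forced by Theorem~\ref{thmaty}. One
might still hope that the residues of every function in $\LL^N$ are given by
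(\ref{resid}) for some HVMS. They are not. Call a real form \emph{copositive} if
it is non-negative on $[0,\infty)^d$, and \emph{strictly copositive} if it is
positive there except at $0$. The form $r_k$ is always copositive, and
Theorem~\ref{thmtop} shows that every strictly copositive form of degree $k$
occurs. An HVMS produces only weighted sums of squares, so the hope fails for all
$d\ge3$ and $N\ge2$ (Corollary~\ref{corfail}). The same construction solves
Hamburger's problem of order three in every dimension, apart from borderline
data.

\vskip 10pt
\noindent{\bf Theorem \ref{thmthree}.}
{\em Let $r_1=\sum c_jx_j$ with all $c_j>0$, let $r_2,r_3$ be real forms of
degrees $2$ and $3$, and put $g=r_3-\sum_j x_j(\partial_jr_2)^2/(4c_j)$. For
these to be the forms of a function in $\LL^2$, it is necessary that $g$ be
copositive and sufficient that $g$ be strictly copositive.}
\vskip 10pt

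We do not decide all the borderline cases, and for $d\ge3$ and $N\ge3$ we do not
describe all the finite sequences of residues. For infinite sequences satisfying
a Carleman condition, Theorem~\ref{thminf} gives a complete answer in terms of
scalar Hankel matrices.

Conditions (ii), (iii) and (iv) are treated in Sections~\ref{secrays},
\ref{secmeas} and \ref{sechvms} respectively. Section~\ref{secforms} constructs
Pick functions with given residues, and Section~\ref{secinf} deals with infinite
sequences. Section~\ref{secex} contains examples, including the one showing that
$2N$ rays are too few.

\section{From Rays to Non-tangential Expansions}
\label{secrays}

We move the point at infinity to the origin by setting $f(w)=h(-1/w)$. Then
(\ref{exp}) holds non-tangentially if and only if
\be\label{exp0}
f(\la w)=P(\la w)+o(\la^k)\qquad\text{as }\la\downarrow0,
\ee
locally uniformly for $w\in\Pi^d$, where $P=r_1-r_2+\dots+r_k$. The reciprocals
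of the points of a grid form a grid. So, after renaming $B$, condition (ii) says
that (\ref{exp0}) holds at the points $w=ib$, $b\in B$.

\begin{lem}\label{lemmass}
Suppose (\ref{exp0}) holds at the points $ib$, $b\in B$, for a grid $B$ and a
real polynomial $P$ of degree at most $k$. Then (\ref{mass}) holds.
\end{lem}

\begin{proof}
For $\beta\in B_j$ let
$a_j(\beta)=\prod_{\gamma\in B_j\setminus\{\beta\}}(\gamma^2-\beta^2)^{-1}$.
By partial fractions,
\[
\sum_{\beta\in B_j}\frac{a_j(\beta)}{t^2+\beta^2}
=\prod_{\beta\in B_j}\frac1{t^2+\beta^2}.
\]
Expanding at $t=\infty$ shows that $\sum_\beta a_j(\beta)\beta^{2l}=0$ for
$0\le l\le2N-2$. For a function $u$ on $B$ define
\[
\Lambda u=\sum_{b\in B}u(b)\prod_j\frac{a_j(b_j)}{b_j}.
\]
If $|n|\le k$ is odd, then some $n_j$ is odd, so $\Lambda$ annihilates $b^n$.
Since $P$ is real, $\Im P(i\la b)$ is a combination of such monomials. Therefore
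$\Lambda[\Im f(i\la b)]=o(\la^k)$. The linear term in (\ref{poisson}) is also
annihilated, and so
\[
\Lambda[\Im f(i\la b)]=(\pi\la)^{-d}\int\prod_j\prod_{\beta\in B_j}
\frac1{(t_j/\la)^2+\beta^2}\,d\mu(t).
\]
The integrand is positive, and on $\|t\|\le\la$ it is bounded below by a positive
constant independent of $\la$.
\end{proof}

The Poisson kernel decays too slowly for (\ref{mass}) to be used directly. We
shall improve its decay by applying operators that fix holomorphic functions.

\begin{lem}\label{lemtaylor}
If (\ref{mass}) holds, there are polynomials $T_\la$ of degree at most $k$ such
that $f(\la w)=T_\la(w)+o(\la^k)$, locally uniformly for $w\in\Pi^d$.
\end{lem}

\begin{proof}
Let $M=d+k+2$. In one complex variable, set
\[
D=\sum_{m=0}^{M-1}\frac{(w-\bar w)^m}{m!}\,\bar\partial^{\,m}.
\]
From $2\pi i\,p(w,t)=(t-w)^{-1}-(t-\bar w)^{-1}$ and a finite geometric sum we get
\[
\partial^Mp=\frac{M!}{2\pi i\,(t-w)^{M+1}},\qquad
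Dp=\frac{(w-\bar w)^M}{2\pi i\,(t-w)(t-\bar w)^M}.
\]
Fix $j$. Apply $\partial_j^M$ to (\ref{poisson}), and then apply $D$ in each of
the other variables. We may differentiate under the integral, since each
derivative of $p$ is $O((1+t^2)^{-1})$ locally uniformly in $w$. The linear term
disappears. The left side becomes $\partial_j^Mf/(2i)$, which is holomorphic and
so is unchanged by $D$. Hence, for $w$ in a compact subset of $\Pi^d$,
\be\label{kernel}
|(\partial_j^Mf)(\la w)|\le C\la^{-M-d}\int\prod_l(1+|t_l|/\la)^{-M-1}d\mu(t).
\ee

We claim that the integral is $o(\la^{d+k})$. Given $\eps>0$, choose $\delta<1$
so that $\mu\{\|t\|\le s\}\le\eps s^{d+k}$ for $s\le2\delta$. For $\la<\delta$,
a division into dyadic shells bounds the contribution of $\|t\|\le\delta$ by
\[
\eps\la^{d+k}+\sum_{m\ge0}2^{-m(M+1)}\eps(2^{m+1}\la)^{d+k}\le C\eps\la^{d+k}.
\]
On $\|t\|>\delta$ the integrand is at most
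$(\la/\delta)^{d+k+1}\prod_l(1+t_l^2)^{-1}$. This proves the claim.

A multi-index of length $dM$ has an entry that is at least $M$. So (\ref{kernel})
and Cauchy's estimates give, for $|n|=dM$,
\be\label{deriv}
(\partial^nf)(\la w)=o(\la^{k-|n|})\quad\text{locally uniformly in }w.
\ee
If $|n|>k$ and (\ref{deriv}) is known for the derivatives of order $|n|+1$, it
follows for $n$ from
\[
(\partial^nf)(\la w)=(\partial^nf)(w)
-\int_\la^1\sum_jw_j(\partial^{n+e_j}f)(sw)\,ds .
\]
Thus (\ref{deriv}) holds for $|n|=k+1$. In other words, the derivatives of order
$k+1$ of $w\mapsto f(\la w)$ are $o(\la^k)$. As $\Pi^d$ is convex, we can take
for $T_\la$ the Taylor polynomial of this function at $\ii$.
\end{proof}

\begin{prop}\label{proprays}
Assume (\ref{mass}). Suppose that for each $b$ in a grid $B$ there is a real
polynomial $P_b$ of one variable, of degree at most $k$ and with $P_b(0)=0$, such
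that $f(i\la b)=P_b(i\la)+o(\la^k)$. Then $h\in\LL^N$.
\end{prop}

\begin{proof}
Let $V$ be the space of complex polynomials in $d$ variables of degree at most
$k$. Each $B_j$ has $k+1$ elements, so the map $J:V\to\C^B$ given by
$Jq=(q(ib))_{b\in B}$ is injective. Write
$(P_b(i\la))_{b\in B}=\sum_{l=1}^k\la^lv_l$. By Lemma~\ref{lemtaylor},
\[
JT_\la=\sum_{l=1}^k\la^lv_l+o(\la^k).
\]
Passing to the quotient $\C^B/JV$, we see that $v_l=Jq_l$ for some $q_l\in V$.
Since $J$ is injective,
\[
f(\la w)=\sum_{l=1}^k\la^lq_l(w)+o(\la^k)
\]
locally uniformly. Replacing $(\la,w)$ by $(\la/c,cw)$ with $c>0$ shows that
$q_l$ is a form of degree $l$. For $b\in B$ the number $q_l(b)=i^{-l}q_l(ib)$ is
a coefficient of $P_b$, so it is real. Hence $q_l$ has real coefficients, and
(\ref{exp0}) holds with $P=\sum q_l$.
\end{proof}

Clearly (i) implies (ii) in Theorem~\ref{main}. Lemma~\ref{lemmass} and
Proposition~\ref{proprays} give the converse, with the same numbers $\rho_n$.

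\section{Boundary Measures}
\label{secmeas}

In this section we prove that (i) and (iii) are equivalent. We start with the
classical one variable case.

\begin{lem}\label{lemone}
Let $F$ be a Pick function of one variable with boundary measure $\sigma$, and
suppose $F(i\la)\to0$ as $\la\to0$. There are real $a_1,\dots,a_k$ with
$F(i\la)=\sum a_l(i\la)^l+o(\la^k)$ if and only if
$\int_{0<|t|<1}t^{-2N}d\sigma<\infty$. In that case
\[
0\le\int_{t\ne0}t^{-2N}d\sigma\le\pi a_k .
\]
\end{lem}

\begin{proof}
By Theorem~\ref{thmhn}, the expansion exists exactly when
\be\label{nu}
F(\zeta)=\int\frac{\zeta}{1+s\zeta}\,d\nu(s)
\ee
for a finite positive measure $\nu$ with $\int s^{2N-2}d\nu<\infty$, and this
moment is then $a_k$. The function (\ref{nu}) has $\kappa=\nu\{0\}$ and
$d\sigma=\pi t^2d\tilde\nu$, where $\tilde\nu$ is the image of
$\nu|_{\R\setminus\{0\}}$ under $t=-1/s$. This gives necessity and the
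inequality.

Conversely, $\sigma\{0\}=0$ because $F(i\la)\to0$. If the integral is finite, the
same relations define a finite measure $\nu$ with $\int s^{2N-2}d\nu<\infty$. The
two sides of (\ref{nu}) then have equal imaginary parts and both tend to $0$
along $i\la$, so they agree.
\end{proof}

Let $\Sigma=\{b\in\R_+^d:\sum b_j=1\}$, with the measure
$db=db_1\cdots db_{d-1}$. Let $\mu_b$ be the boundary measure of the slice
$\zeta\mapsto f(\zeta b)$. The next lemma is an analogue of the familiar
decomposition of a pluriharmonic measure on the torus into slices; see, for
example, \cite{dou20}.

\begin{lem}\label{lemslice}
For every lower semicontinuous function $\psi\ge0$ on $\Gamma$,
\[
\int_\Gamma\psi\,d\mu
=\int_\Sigma\int_{\tau\ne0}\psi(\tau b)\,|\tau|^{d-1}\,d\mu_b(\tau)\,db .
\]
\end{lem}

\begin{proof}
By monotone convergence we may assume $\psi\in C_c(\Gamma)$. Write $x\in\Gamma$
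as $\tau b(x)$ with $b(x)\in\Sigma$, so that $dx=|\tau|^{d-1}d\tau\,db$. Then
\be\label{twoways}
\int\psi(x)\Im f(x+i\eps b(x))\,dx
=\int_\Sigma\int\psi(\tau b)|\tau|^{d-1}\Im f((\tau+i\eps)b)\,d\tau\,db .
\ee
Let $\eps\to0$. On the right, only a compact set of $b$ contributes. The inner
integral is at most $C\Im f(i(1+\eps)b)$, and by Stieltjes inversion it tends to
$\int\psi(\tau b)|\tau|^{d-1}d\mu_b$. By (\ref{poisson}), the left side is
$O(\eps)+\int\psi_\eps\,d\mu$, where
\[
\psi_\eps(t)=\int\psi(x)\prod_jp(x_j+i\eps b_j(x),t_j)\,dx .
\]
On the support of $\psi$ the functions $b_j$ are continuous and bounded away from
$0$, so $p(x_j+i\eps b_j(x),t_j)\le Cp(x_j+i\eps,t_j)$. The substitution
$x=t+\eps\xi$ now shows that $\psi_\eps\to\psi$ pointwise. Also
$\psi\le C\prod(1+x_j^2)^{-1}$, so the semigroup property of $p$ gives
$\psi_\eps\le C'\prod(1+t_j^2)^{-1}$ for $\eps\le1$. Dominated convergence
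therefore applies on both sides of (\ref{twoways}).
\end{proof}

We need one more observation. The invariant distance between $isb$ and $isb'$
does not depend on $s$, and $\log|\zeta|$ is Lipschitz in the hyperbolic metric
of $\Pi$. So by the Schwarz--Pick lemma every Pick function $F$ on $\Pi^d$
satisfies
\be\label{schwarz}
|F(isb)|\le C(b,b')\,|F(isb')|,\qquad b,b'\in\R_+^d,\ s>0.
\ee

\begin{proof}[Proof that (i) and (iii) are equivalent]
By Lemma~\ref{lemslice}, the integral in (\ref{cone}) equals
\be\label{sliced}
\int_\Sigma\|b\|^{-d-k}\int_{0<|\tau|<1/\|b\|}\tau^{-2N}d\mu_b(\tau)\,db ,
\ee
and $1/d\le\|b\|\le1$ on $\Sigma$.

Assume (i). Then $h(s\ii)\to0$, and Lemma~\ref{lemmass} gives (\ref{mass}). By
Lemma~\ref{lemone} the inner integral in (\ref{sliced}) is at most $\pi r_k(b)$,
which gives (\ref{cone}).

Assume (iii). By (\ref{schwarz}), $f(i\la b)\to0$ for every $b\in\R_+^d$. As
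(\ref{sliced}) is finite, Lemma~\ref{lemone} shows that $f(i\la b)$ has a real
expansion of order $k$ for almost every $b\in\Sigma$, and hence for almost every
$b\in\R_+^d$. A set of full measure contains almost every grid. So
Proposition~\ref{proprays} gives (i).
\end{proof}

\section{Finite Hankel Vector Moment Sequences}
\label{sechvms}

Fix a representation (\ref{rep}). In this section $b\in\R_+^d$ and $x=1/b$.
Following \cite{am14}, put $X_b=b_Y^{-1/2}Ab_Y^{-1/2}$ and
$\gamma_b=b_Y^{-1/2}\alpha$. The operator $X_b$ is self-adjoint on
$b_Y^{1/2}\Dom A$, and
\[
h(\zeta b)=\langle(X_b-\zeta)^{-1}\gamma_b,\gamma_b\rangle .
\]
By Theorem~\ref{thmhn} and the spectral theorem, (\ref{exp}) holds along the ray
$isb$ if and only if $\gamma_b\in\Dom X_b^{N-1}$ and
\be\label{moments}
r_l(x)=\langle X_b^{\lceil l/2\rceil-1}\gamma_b,\,
X_b^{\lfloor l/2\rfloor}\gamma_b\rangle,\qquad1\le l\le k .
\ee

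Given vectors $\alpha_n$, $n\in I_N$, with $\alpha_n\in\Dom A$ for $|n|<N$, set
\[
R_l(x)=\sum_{|n|=l}x^n\alpha_n,\qquad q_0=\alpha,\qquad
q_l=AR_l\quad(1\le l<N).
\]
Then
\[
b_YR_{l+1}(x)=\sum_{|m|=l}x^m\sum_jY_j\alpha_{m+e_j}
+\sum_j\sum_{|n|=l+1,\ n_j=0}x^{n-e_j}Y_j\alpha_n ,
\]
and the Laurent monomials displayed are distinct. So the $\alpha_n$ form an HVMS
with $\alpha=\sum\alpha_{e_j}$ if and only if
\be\label{recur}
b_YR_{l+1}(x)=q_l(x),\qquad0\le l<N,\quad b\in\R_+^d .
\ee
When these equations hold, induction on $l$ gives
\be\label{powers}
X_b^l\gamma_b=b_Y^{-1/2}q_l(x)=b_Y^{1/2}R_{l+1}(x),\qquad0\le l<N.
\ee

To solve (\ref{recur}) we use the following lemma. The substitution and the
division in its proof come from \cite[Section~2]{am14}. What we add is that
finitely many points suffice.

\begin{lem}\label{lemdiv}
Let $T,U$ be bounded positive operators with $T+U$ invertible. Let $q$ be an
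$\HH$-valued polynomial of one variable of degree at most $l$, and put
$u(y)=(T/y+U)^{-1}q(y)$ for $y>0$. If $\langle u(y),q(y)\rangle$ agrees at $2l+3$
points with a polynomial of degree at most $2l+1$, then $u$ is a polynomial of
degree at most $l+1$.
\end{lem}

\begin{proof}
After rescaling $y$ and $T$, we may assume that all the points exceed $1$. Let
$G=T+U$. Replacing $T,U,q,u$ by $G^{-1/2}TG^{-1/2}$, $G^{-1/2}UG^{-1/2}$,
$G^{-1/2}q$, $G^{1/2}u$, we may also assume $U=1-T$.

Put $y=\tau/(\tau-1)$ with $\tau>1$, so that $T/y+U=(\tau-T)/\tau$. A function
$\phi$ is a polynomial in $y$ of degree at most $m$ exactly when
$(\tau-1)^m\phi$ is a polynomial in $\tau$ of degree at most $m$. By division,
\[
(\tau-1)^lq=(\tau-T)v(\tau)+\beta,
\]
where $\beta\in\HH$ and $v$ is a polynomial of degree less than $l$. Since
$\tau(\tau-1)=(\tau-T)(\tau+T-1)-T(1-T)$,
\be\label{division}
(\tau-1)^{l+1}u=\tau(\tau-1)v+(\tau+T-1)\beta-(\tau-T)^{-1}T(1-T)\beta .
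\ee
Take the inner product with $(\tau-T)v+\beta$. We find that
$(\tau-1)^{2l+1}\langle u,q\rangle$ is a polynomial of degree at most $2l+1$
minus the function
\[
\Phi(\tau)=\langle(\tau-T)^{-1}T(1-T)\beta,\beta\rangle .
\]
So $\Phi$ agrees with a polynomial of degree at most $2l+1$ at points
$\tau_1,\dots,\tau_{2l+3}>1$. Its divided difference at these points therefore
vanishes:
\[
\Big\langle\prod_m(\tau_m-T)^{-1}\,T(1-T)\beta,\ \beta\Big\rangle=0 .
\]
As $0\le T\le1$, this forces $T(1-T)\beta=0$. Now (\ref{division}) gives the
result for $y>1$, and analyticity gives it for $y>0$.
\end{proof}

\begin{prop}\label{prophvms}
Suppose (\ref{exp}) holds, with real $\rho_n$, along the rays $isb$, $b\in B$.
Assume either that $B=\R_+^d$, or that $d=2$ and $B$ consists of $2N+1$ pairwise
non-proportional vectors. Then there is an HVMS
$(\{\alpha_n\}_{n\in I_N},Y,A)$ with $\alpha=\sum\alpha_{e_j}$.
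\end{prop}

\begin{proof}
Let $0\le l<N$, and suppose forms $R_1,\dots,R_l$ have been found that satisfy
the first $l$ equations in (\ref{recur}). We construct $R_{l+1}$.

If $l\ge1$ and $b\in B$, then $b_Y^{1/2}R_l(x)=X_b^{l-1}\gamma_b$ lies in
$\Dom X_b$, so $R_l(x)\in\Dom A$. No non-zero scalar form of degree $l$ vanishes
at all the points $1/b$, $b\in B$. Hence the coefficients of $R_l$ are linear
combinations of its values at these points, and they lie in $\Dom A$. Thus $q_l$
is a well-defined form of degree $l$, as it also is when $l=0$. Moreover
$X_b^l\gamma_b=b_Y^{-1/2}q_l(x)$.

Let $u(x)=b_Y^{-1}q_l(x)$, a homogeneous function of degree $l+1$ on $\R_+^d$.
By (\ref{moments}),
\be\label{odd}
\langle u(x),q_l(x)\rangle=r_{2l+1}(x),\qquad b\in B .
\ee
If $B=\R_+^d$, fix all the variables except $x_j$ and apply Lemma~\ref{lemdiv}
with $T=Y_j$ and $U=\sum_{m\ne j}b_mY_m$. It shows that $u$ is a polynomial of
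degree at most $l+1$ in each variable separately. By Lagrange interpolation $u$
is a polynomial, and so it is a form.

In the second case, both sides of (\ref{odd}) are homogeneous of degree $2l+1$,
so we can normalize $x_2=1$. As $2N+1\ge2l+3$, Lemma~\ref{lemdiv} shows that
$u(x_1,1)$ is a polynomial of degree at most $l+1$. Again $u$ is a form. In both
cases we take $R_{l+1}=u$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{main}]
If $h\in\LL^N$ is in the Agler class, it has a representation (\ref{rep}) by
Theorem~\ref{thmaty}, and Proposition~\ref{prophvms} applies to every such
representation.

Conversely, suppose one representation carries an HVMS as in (iv). By
(\ref{powers}), $\gamma_b\in\Dom X_b^{N-1}$ for all $b$, and the right side of
(\ref{moments}) equals
\[
\langle R_{\lceil l/2\rceil}(x),q_{\lfloor l/2\rfloor}(x)\rangle .
\]
This is a form of degree $l$, and it is real because its values are moments of
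spectral measures. So (ii) holds, with residues given by (\ref{resid}).

Finally, let $d=2$ and suppose (\ref{exp}) holds along $2N+1$ distinct rays. By
(\ref{schwarz}), $h(s\ii)=O(1/s)$, so $h$ has a representation (\ref{rep}).
Proposition~\ref{prophvms} then gives (iv). Example~\ref{exrays} below shows that
$2N$ rays never suffice.
\end{proof}

\begin{cor}\label{corsos}
If the $\rho_n$ are obtained from an HVMS of size $N$ by (\ref{resid}), then
\be\label{sos}
r_k(x)=\sum_jx_j\sigma_j(x),
\ee
where each $\sigma_j$ is a sum of squares of real forms of degree $N-1$.
\end{cor}

\begin{proof}
By (\ref{recur}),
$r_k=\langle R_N,b_YR_N\rangle=\sum_jx_j\|x_j^{-1}Y_j^{1/2}R_N(x)\|^2$. The form
$Y_j^{1/2}R_N$ is divisible by $x_j$, since $Y_j\alpha_n=0$ when $n_j=0$.
\end{proof}

\section{From Positive Forms to Pick Functions}
\label{secforms}

By Lemma~\ref{lemone} applied to slices, $r_k$ is copositive for every
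$h\in\LL^N$. We now prove a near converse.

\begin{thm}\label{thmtop}
Every strictly copositive form $g$ of degree $k$ is the form $r_k$ of a bounded
function in $\LL^N$.
\end{thm}

We work at the origin, as in (\ref{exp0}). The first step is a device for turning
local positivity into global positivity.

Let $\phi$ be the sum of the principal parts of $\zeta^{2N}/(1+\zeta^{2N})$ at
its poles in the lower half-plane. Put $\tilde\theta=i+2i\phi$ and
$\theta(\zeta)=\frac12\big(\tilde\theta(\zeta)
-\overline{\tilde\theta(-\bar\zeta)}\big)$. Then $\theta$ is rational and bounded
on $\overline\Pi$, and $\Im\theta(t)=t^{2N}/(1+t^{2N})$ for real $t$.
Consequently its Taylor coefficients $\theta_0,\dots,\theta_k$ at $0$ are real,
and those of even index vanish. Let $\Theta(w)=\sum_j\theta(w_j)$.

\begin{lem}\label{lempatch}
There is a constant $C_0=C_0(d,N)$ with the following property. Let $F$ be
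continuous on $\overline\Pi^d$ and holomorphic on $\Pi^d$. Suppose
$|F(w)|\le\eta\max(1,\|w\|)^{2N}$, and $\Im F\ge0$ on $[-1,1]^d$. Then for each
$\delta\ge C_0\eta$ there is a bounded Pick function $f$, continuous on
$\overline\Pi^d$, with
\[
f=F+\delta\Theta+O(\|w\|^{2N})\qquad\text{as }w\to0\text{ in }\overline\Pi^d .
\]
\end{lem}

\begin{proof}
Let $\omega=\prod_j(1-iw_j)^{-2N}$ and $\chi=1-(1-\omega)^{2N}$. On
$\overline\Pi^d$,
\[
|\chi|\le C|\omega|\le C\max(1,\|w\|)^{-2N},\qquad|1-\chi|\le C\|w\|^{2N}.
\]
So $f=\chi F+\delta\Theta$ is bounded and has the stated expansion. For
$x\in\R^d$ we have
\[
\Im(\chi F)(x)\ge-C\eta\min(1,\|x\|)^{2N},\qquad
\Im\Theta(x)\ge\tfrac12\min(1,\|x\|)^{2N}.
\]
Thus $\Im f\ge0$ on $\R^d$ if $\delta\ge2C\eta$. As $f$ is the Poisson integral
of its values on $\R^d$, it is a Pick function.
\end{proof}

Using principal square roots, define on $\overline\Pi^d$
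\be\label{SQ}
S(w)=\Big(\sum_j\sqrt{w_j}\Big)^2,\qquad Q(w)=\Big(\sum_jw_j^2\Big)^{N-1}.
\ee
The square roots lie in the closed first quadrant. Hence
$\|w\|\le|S|\le d^2\|w\|$, and $\varphi=\arg S$ is a continuous function from
$\overline\Pi^d\setminus\{0\}$ to $[0,\pi]$. For real $x\ne0$, we have
$\varphi(x)=0$ exactly when all $x_j\ge0$, and $\varphi(x)=\pi$ exactly when all
$x_j\le0$. So $\Im S$ is positive on the part of $\R^d$ where copositivity gives
no information.

\begin{proof}[Proof of Theorem~\ref{thmtop}]
Since $k$ is odd, $(\pi/2-\varphi)g$ is positive at all real $x\neq0$ where
$\sin\varphi=0$. By compactness there is $K>0$ such that
\be\label{limitpos}
(\pi/2-\varphi)g+KQ|S|\sin\varphi>0\qquad\text{for }x\in\R^d,\ \|x\|=1 .
\ee
For $0<\eps\le1/2$ let $E=(-iS)^\eps=|S|^\eps e^{i\eps(\varphi-\pi/2)}$, and put
\[
F_\eps=(1-E)g+\eps KQSE .
\]
On $\R^d\setminus\{0\}$,
\[
\frac{\Im F_\eps}{\eps|S|^\eps}
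=\frac{\sin(\eps(\pi/2-\varphi))}{\eps}\,g
+KQ|S|\sin\big(\varphi+\eps(\varphi-\pi/2)\big).
\]
The right side is positively homogeneous of degree $k$. As $\eps\to0$ it
converges, uniformly on $\|x\|=1$, to the function in (\ref{limitpos}). Therefore
$\Im F_\eps\ge0$ on all of $\R^d$ when $\eps$ is small.

Next, $|1-E|\le\eps|\log(-iS)|\max(1,|S|^{1/2})$. It follows that
\[
|F_\eps(w)|\le C\eps\max(1,\|w\|)^{2N},
\]
with $C$ independent of $\eps$. On the other hand, for fixed $\eps$ we have
$F_\eps=g+O(\|w\|^{k+\eps})$ as $w\to0$. So, given any $\delta>0$, we can choose
$\eps$ small and obtain from Lemma~\ref{lempatch} a bounded Pick function equal
to $g+\delta\Theta+o(\|w\|^k)$.

For small $\delta$ the form $g-\delta\theta_k\sum w_j^k$ is still strictly
copositive. Applying the foregoing to it, we get for every small $\delta>0$ a
bounded Pick function
\be\label{built}
f(w)=\delta\sum_j\sum_{1\le l<k}\theta_lw_j^l+g(w)+o(\|w\|^k).
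\ee
Then $h(z)=f(-1/z)$ is in $\LL^N$ and has $r_k=g$.
\end{proof}

\begin{cor}\label{corfail}
If $d\ge3$ and $N\ge2$, there is a function in $\LL^N$ whose residues are not
given by (\ref{resid}) for any HVMS. No function in the Agler class has the same
expansion.
\end{cor}

\begin{proof}
The forms (\ref{sos}) make up a closed cone. Indeed, a bound for
$\sum x_j\sigma_j$ on $[1,2]^d$ bounds each $\sigma_j$, and the cone of sums of
squares of a fixed degree is closed. The form $g_0=x_1^{2N-3}x_2x_3$ is not in
this cone. For if $q$ is a real form and $x_jq^2\le g_0$ on $\R_+^d$, then $g_0$
divides $x_jq^2$. When $q\ne0$ has degree $N-1$, this makes $x_jq^2$ a constant
multiple of $g_0$, which is impossible since $g_0$ has three odd exponents.

So for small $\delta>0$ the strictly copositive form $g_0+\delta\sum x_j^k$ is
outside the cone. Now apply Theorem~\ref{thmtop}, Corollary~\ref{corsos} and
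Theorem~\ref{main}.
\end{proof}

When $N=2$ we can prescribe the lower order terms as well.

\begin{thm}\label{thmthree}
Let $r_1=\sum c_jx_j$ with all $c_j>0$, let $r_2,r_3$ be real forms of degrees
$2$ and $3$, and put
\[
g=r_3-\sum_j\frac{x_j}{4c_j}(\partial_jr_2)^2 .
\]
For $r_1,r_2,r_3$ to be the forms of a function in $\LL^2$, it is necessary that
$g$ be copositive and sufficient that $g$ be strictly copositive.
\end{thm}

\begin{proof}
(Necessity) Let $f$ satisfy (\ref{exp0}) with $P=r_1-r_2+r_3$. For $a\in\R^d$ and
$b\in\R_+^d$, put $w_j(\zeta)=b_j\zeta/(1-a_j\zeta)$. Then $f(w(\zeta))$ is a
Pick function of $\zeta$. Since $w(i\la)/\la\to ib$, it has a real expansion of
order $3$ along $i\la$. The coefficient of $\zeta^3$ is
\[
\sum_jc_jb_ja_j^2-\sum_ja_jb_j\,\partial_jr_2(b)+r_3(b),
\]
and it is non-negative by Lemma~\ref{lemone}. Taking
$a_j=\partial_jr_2(b)/(2c_j)$ gives $g(b)\ge0$.

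(Sufficiency) Let $v_j=\sqrt{(1-\eta)c_j}$, where $\eta>0$ is so small that
\[
\tilde g=r_3-\sum_j\frac{x_j}{4v_j^2}(\partial_jr_2)^2
\]
is strictly copositive. Let $W={\rm diag}(w_1,\dots,w_d)$, and let $H$ be the
real symmetric matrix with $v^tWHWv=r_2(w)$. Then
$\partial_jr_2=2v_j(HWv)_j$. The matrix $W^{-1}+H$ has negative definite
imaginary part on $\Pi^d$, so $f_0(w)=v^t(W^{-1}+H)^{-1}v$ is a Pick function. By
the Neumann series,
\[
f_0=(1-\eta)r_1-r_2+(r_3-\tilde g)+O(\|w\|^4).
\]
By (\ref{built}), and because $\theta_2=0$, there is for small $\delta$ a Pick
function $f_1=\delta\theta_1\sum w_j+\tilde g+o(\|w\|^3)$. Choose $\delta$ so
that also $\delta\theta_1\le\eta\min c_j$. Then
$f_0+f_1+\sum(\eta c_j-\delta\theta_1)w_j$ is a Pick function with the expansion
$r_1-r_2+r_3$.
\end{proof}

\section{Infinite sequences}
\label{secinf}

Let $\LL^\infty=\bigcap_N\LL^N$. By Theorem~\ref{main}, a Pick function $h$ is in
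$\LL^\infty$ if and only if $h(s\ii)\to0$ and $\mu\{\|t\|\le\la\}=O(\la^m)$ as
$\la\to0$ for every $m$.

We now ask which residues occur. Given real numbers $\rho_n$, $|n|\ge1$, define
$m_l(a,b)$ for $a\in\R^d$ and $b\in\R_+^d$ by the identity of formal series in
$1/\zeta$
\be\label{formal}
\sum_n\frac{\rho_n}{(a+\zeta b)^n}=-\sum_{l\ge0}\frac{m_l(a,b)}{\zeta^{l+1}} .
\ee
Each $m_l$ is a polynomial in $a$ and $1/b$, involving only the $\rho_n$ with
$|n|\le l+1$.

We shall use two classical facts \cite{akh65}. A real sequence is the moment
sequence of a positive measure on $\R$ if and only if its infinite Hankel matrix
is positive semi-definite (Hamburger). The measure is unique if its even moments
satisfy $\sum m_{2l}^{-1/2l}=\infty$ (Carleman).

\begin{thm}\label{thminf}
Let $M_l=1+\max\{|\rho_n|:|n|\le2l+1\}$, and assume
$\sum_{l\ge1}M_l^{-1/2l}=\infty$. The $\rho_n$ are the residues of a function
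$h\in\LL^\infty$ if and only if the Hankel matrix
$\big(m_{l+l'}(a,b)\big)_{l,l'\ge0}$ is positive semi-definite for all
$a\in\R^d$ and $b\in\R_+^d$. In that case $h$ is unique.
\end{thm}

\begin{proof}
For $(a,b)$ in a compact set, there is a circle $|\zeta|=R$ on and outside which
$|a_j+\zeta b_j|\ge2$ for all $j$. Cauchy's estimates for the partial sums of
(\ref{formal}) then give
\be\label{carl}
|m_{2l}(a,b)|\le C^{l+1}M_l .
\ee
So at most one positive measure $\nu_{a,b}$ has the moments $m_l(a,b)$.

(Necessity) Theorem~\ref{thmhn}, applied to $\zeta\mapsto h(a+\zeta b)$, shows
that $\nu_{a,b}$ exists and that
\be\label{defh}
h(a+ib)=\int\frac{d\nu_{a,b}(t)}{t-i}.
\ee
This proves both necessity and uniqueness.

(Sufficiency) The measures $\nu_{a,b}$ exist. They are determined by their
moments, which are continuous in $(a,b)$, so they depend weakly continuously on
$(a,b)$. Thus (\ref{defh}) defines a continuous function on $\Pi^d$ with
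$\Im h\ge0$. We show that it is holomorphic.

The left side of (\ref{formal}) is annihilated by
$\partial_{b_j}-\zeta\partial_{a_j}$. Hence $\partial_{a_j}m_0=0$ and
$\partial_{b_j}m_l=\partial_{a_j}m_{l+1}$. For a real function
$\psi\in C_c^\infty(\R^d\times\R_+^d)$, consider the signed measure on $\R$
\[
d\sigma(t)=\iint(\partial_{b_j}\psi-t\,\partial_{a_j}\psi)\,
d\nu_{a,b}(t)\,da\,db .
\]
Integration by parts shows that all its moments vanish, so its positive and
negative parts have the same moments. By (\ref{carl}),
$\int t^{2l}d|\sigma|\le C_1^{l+1}M_{l+1}$. The numbers
$y_l=M_{l+1}^{-1/(2l+2)}$ have a divergent sum, and
$M_{l+1}^{-1/2l}=y_l^{1+1/l}\ge y_l/2$ unless $y_l<2^{-l}$. So Carleman's
criterion applies to the two parts of $\sigma$, and $\sigma=0$. Integrating
$1/(t-i)$ against $\sigma$ gives
\[
\iint\big(h\,\partial_{b_j}\psi-(m_0+ih)\,\partial_{a_j}\psi\big)\,da\,db=0 .
\]
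As $\partial_{a_j}m_0=0$, this says that $\partial_{b_j}h=i\partial_{a_j}h$ in
the sense of distributions. Therefore $h$ is holomorphic.

Finally, $m_l(0,sb)=s^{-l-1}m_l(0,b)$. By uniqueness, $\nu_{0,sb}$ is $1/s$ times
the image of $\nu_{0,b}$ under $t\mapsto t/s$, and so
$h(isb)=\int(t-is)^{-1}d\nu_{0,b}(t)$. Hence (\ref{exp}) holds for every $N$
along every ray $isb$. By Theorem~\ref{main}, it holds non-tangentially.
\end{proof}

\section{Examples}
\label{secex}

The functions $S$, $Q$, $\varphi$ and $\Theta$ are those of
Section~\ref{secforms}, and $h(z)=f(-1/z)$.

\begin{example}\label{exrays}
\emph{In two variables, $2N$ rays are too few.} Since $\Im(QS)\ge0$ on $\R^2$,
Lemma~\ref{lempatch} gives a Pick function $f=QS+\delta\Theta+O(\|w\|^{2N})$. For
$b\in\R_+^2$,
\[
(QS)(i\la b)=(i\la)^kQ(b)\big(b_1+b_2+2\sqrt{b_1b_2}\big).
\]
This is not a polynomial in $b$, so $h\notin\LL^N$. But a real binary form of
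degree $2N-1$ can take arbitrary real values at $2N$ pairwise non-proportional
vectors. So on any $2N$ rays, (\ref{exp}) holds for suitable real $\rho_n$.
Examples with a non-polynomial top term were constructed earlier, by operator
methods, in \cite{pas18}.

The boundary measure of $f$ is $\Im f\,dx$, and $\Im f=O(\|x\|^{2N})$ on
$\Gamma$. Thus (\ref{cone}) holds, and (\ref{mass}) cannot be omitted from
Theorem~\ref{main}.
\end{example}

\begin{example}
\emph{For $d\ge2$, the integral in (\ref{cone}) cannot be taken over a whole
neighborhood of $0$.} Let $\ell=\sum w_j$, $L=\log(2+i/S)$ and
$F=Q\,(S-2d\ell)/L$. As $\Re(i/S)\ge0$, we have $|F|\le C\|w\|^k$ on
$\overline\Pi^d$. As $w\to0$, we have $\Re L\sim\log(1/\|w\|)$ and
$\Im L=\pi/2-\varphi+o(1)$, so $F=o(\|w\|^k)$. On $\R^d\setminus\{0\}$,
\[
\Im F=Q|L|^{-2}\big(\Im S\,\Re L+(2d\ell-\Re S)\Im L\big).
\]
Where $\Im S=0$ we have $|S|\le d|\ell|$, so $(2d\ell-\Re S)(\pi/2-\varphi)>0$
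there. By compactness, there is $K$ such that for all small real $x\ne0$
\[
\Im F\ge Q|L|^{-2}(\Re L-K)\Im S\ge0 .
\]
Apply Lemma~\ref{lempatch} to $F(cw)$, with $c>0$ small. The resulting $h$ is in
$\LL^N$. Near $0$, in a narrow cone about $e_1-e_2$, the density of $\mu$ is at
least a constant times $\|x\|^k/\log(1/\|x\|)$. Hence
$\int_{\|x\|<1}\|x\|^{-d-k}d\mu=\infty$.
\end{example}

\begin{example}
\emph{An explicit expansion that comes from no HVMS.} By Theorem~\ref{thmthree},
there is a Pick function of three variables with
\[
h(z)=-\sum_{j=1}^3\Big(\frac1{z_j}+\frac1{z_j^3}\Big)
-\frac{25}{z_1z_2z_3}+o(\|z\|^{-3}).
\]
Suppose $r_3=\sum x_j\sigma_j$ as in (\ref{sos}). Since $\sigma_1$ is a positive
semi-definite quadratic form and $(1,1,1)=(e_1+e_2)+(e_1+e_3)-e_1$,
\[
\sigma_1(1,1,1)\le3\big(\sigma_1(e_1+e_2)+\sigma_1(e_1+e_3)+\sigma_1(e_1)\big).
\]
Adding the corresponding inequalities for $\sigma_2$ and $\sigma_3$ gives
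\[
28=r_3(1,1,1)\le3\Big(\sum_{j<l}r_3(e_j+e_l)+\sum_jr_3(e_j)\Big)=27,
\]
a contradiction.
\end{example}

\begin{example}
\emph{Copositivity alone is not sufficient in Theorem~\ref{thmthree}.} Suppose a
Pick function of three variables had $r_1=x_1+x_2+x_3$, $r_2=0$ and
$r_3=x_1x_2x_3$. Write the slice $f(\zeta b)$ as in (\ref{nu}), with a measure
$\nu_b$ of mass $r_1(b)$ and second moment $b_1b_2b_3$. Then
\[
\Delta(b):=\frac{r_1(b)-\Im f(ib)}{b_1b_2b_3}
=\frac1{b_1b_2b_3}\int\frac{s^2}{1+s^2}\,d\nu_b(s)\ \in\ (0,1].
\]
By (\ref{poisson}),
\be\label{Delta}
\Delta(b)=\frac{\sum_j(1-\kappa_j)b_j}{b_1b_2b_3}
-\frac1{\pi^3}\int\prod_j\frac1{t_j^2+b_j^2}\,d\mu(t).
\ee
Each summand of the first term is independent of one variable. So the
alternating sum over $b\in\{\eps,1/\eps\}^3$ removes that term, and shows that
\[
\int\prod_j\Big(\frac1{t_j^2+\eps^2}-\frac1{t_j^2+\eps^{-2}}\Big)d\mu(t)
\]
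is bounded for $0<\eps<1$. By monotone convergence,
$\int\prod t_j^{-2}d\mu<\infty$. The second term of (\ref{Delta}) is therefore
bounded, and hence so is the first. Being homogeneous of degree $-2$, the first
term vanishes. This gives $\Delta\le0$, a contradiction.
\end{example}

\end{document}
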